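\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\dH}{\,d\mathcal{H}^1}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homeomorphic $W^{1,1}$-extensions by averaging]
{Homeomorphic $W^{1,1}$-extensions to Jordan domains by averaging the inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koskela, Li, Zhou and Zhu that a
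parametrization $\varphi\colon\partial\D\to\partial\Omega$ of a Jordan curve
has a homeomorphic $W^{1,1}$-extension exactly when the inner distance from a
base point to $\varphi$ is integrable. The inverse of the extension is given by
one formula, and the only result on conformal maps that we quote is the
Riemann--Carath\'eodory theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a bounded Jordan domain and let
$\varphi\colon\partial\D\to\partial\Omega$ be a homeomorphism. By a
\emph{homeomorphic $W^{1,p}$-extension} of $\varphi$ we mean a homeomorphism
$f\colon\cl\D\to\cl\Omega$ that equals $\varphi$ on $\partial\D$ and lies in
$W^{1,p}(\D;\C)$. Whether one exists depends on the \emph{inner distance}
$d_I(x,y)$ of points $x,y\in\cl\Omega$, that is, the infimum of the lengths
$\ell(\sigma)$ of curves $\sigma\subset\Omega\cup\{x,y\}$ from $x$ to $y$.
Koski, Onninen and Xu \cite{KOX25} settled the range $1<p<\infty$. We recall
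their result, for context only, in the form given in \cite{KLZZ26}.

\begin{theoremA}
For $1<p<\infty$, a homeomorphic $W^{1,p}$-extension of $\varphi$ exists if and
only if
\[
  \int_{\partial\D}\int_{\partial\D}
  \frac{d_I(\varphi(\xi),\varphi(\eta))^p}{|\xi-\eta|^p}
  \dH(\xi)\dH(\eta)<\infty .
\]
\end{theoremA}

For $p=\infty$ see Kovalev \cite{Kov19}. The endpoint $p=1$ was recently
resolved by Koskela, Li, Zhou and Zhu \cite[Theorems 1.1 and 1.2]{KLZZ26}. The
purpose of this note is to give a simpler proof of their two theorems.

\begin{thm}\label{thm:single}
For a homeomorphism $\varphi\colon\partial\D\to\partial\Omega$ onto the boundary
of a bounded Jordan domain, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There is a homeomorphic $W^{1,1}$-extension of $\varphi$.
\item[\textup{(ii)}] There is a homeomorphic $W^{1,1}$-extension $f$ of
$\varphi$ such that $f^{-1}\in W^{1,1}(\Omega;\C)$.
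\item[\textup{(iii)}] For some, equivalently for every, $x_0\in\Omega$,
\[
  \int_{\partial\D}d_I(x_0,\varphi(\xi))\dH(\xi)<\infty .
\]
\end{enumerate}
\end{thm}

The second theorem concerns the inner diameter
$\diam_I(\Omega):=\sup_{x,y\in\Omega}d_I(x,y)$.

\begin{thm}\label{thm:all}
A bounded Jordan domain $\Omega$ has finite inner diameter if and only if all
homeomorphisms $\partial\D\to\partial\Omega$ have homeomorphic
$W^{1,1}$-extensions.
\end{thm}

The uniform bound of \cite{KLZZ26} comes with the proof.

\begin{cor}\label{cor:uniform}
If $\diam_I(\Omega)<\infty$, then each $\varphi$ has an extension $f$ as in
Theorem~\ref{thm:single}\textup{(ii)} with
\[
  \int_\D|Df|\,dA=\int_\Omega|Df^{-1}|\,dA\le C\diam_I(\Omega),
\]
where $C$ is an absolute constant.
\end{cor}

The main implication is (iii)$\Rightarrow$(ii). In \cite{KLZZ26}, which contains
the only earlier proof known to us, a Riemann map $g\colon\D\to\Omega$ is
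composed with an extension of the circle map $g^{-1}\circ\varphi$. That
extension is glued together, over dyadic annuli, from a sequence of smooth
approximations. It is shown to be locally bi-Lipschitz and to stay within
bounded hyperbolic distance of the radial extension. The radial and angular
derivatives are then estimated separately, with the help of the Koebe distortion
theorem and the Gehring--Hayman inequality.

We extend the \emph{inverse} circle map instead. If $\beta$ is a lift of
$\varphi^{-1}\circ g$, then our extension $f$ is determined by
\begin{equation}\label{eq:formula}
  f^{-1}\bigl(g(re^{i\theta})\bigr)
  =r\exp\Bigl(\frac{i}{y}\int_\theta^{\theta+y}\beta(t)\,dt\Bigr),
  \qquad y=\frac{1-r}{4}.
\end{equation}
The gain is that the resulting bound for $\int|Df^{-1}|$ is linear in the
measure $d\beta$. One application of Tonelli's theorem therefore reduces
everything to an estimate at a single boundary point, which we prove directly by
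a length--area argument. No approximation, gluing or hyperbolic geometry is
needed, and neither the Koebe theorem nor the Gehring--Hayman inequality is
assumed.

Several ingredients are borrowed. Composing a conformal map with an extended
circle map goes back to Tukia; see \cite{Kov17}. The moving average in
\eqref{eq:formula} is that of Beurling and Ahlfors \cite{BA56}, whose extension
is adapted to the disk in \cite{Kov17,Kov19}. Bounds in terms of the Stieltjes
measure of a lift are familiar for harmonic extensions
\cite[Section~4]{KO22}. Lemma~\ref{lem:N} below is a nontangential form of the
Gehring--Hayman inequality \cite{GH62}. It also follows from that inequality and
Koebe's theorem, and arguing annulus by annulus is standard in this context
\cite{HR93,BKR98}. From \cite{KLZZ26} we keep the use of maps that preserve
concentric circles, the identity $\int|Df|=\int|Df^{-1}|$, the proof of the easy
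implication (i)$\Rightarrow$(iii), and the use of lower semicontinuity and
nearest boundary points in Theorem~\ref{thm:all}.

Section~\ref{sec:prelim} contains the length--area estimate and
Section~\ref{sec:circle} the extension of circle maps.
Theorem~\ref{thm:single} is proved in Section~\ref{sec:single}.
Theorem~\ref{thm:all} and Corollary~\ref{cor:uniform} are deduced in
Section~\ref{sec:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B(z,s)$ and $S(z,s)$ for the open disk and the circle with center $z$
and radius $s$, and $|T|$ for the operator norm of a matrix $T$. We use the
standard characterization of $W^{1,1}$ by absolute continuity on almost all
lines \cite[Theorem~2.1.4]{Zie89}, in Cartesian and in polar coordinates.

Given $x_0\in\Omega$, the theorems of Riemann and Carath\'eodory
\cite[Theorem~2.6]{Pom92} provide a homeomorphism $g\colon\cl\D\to\cl\Omega$
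that is conformal in $\D$ and has $g(0)=x_0$. For $0\le r<1$ and
$\xi\in\partial\D$ put
\[
  M(r,\xi):=\max\Bigl\{|g'(z)|:|z-r\xi|\le\frac{1-r}{4}\Bigr\},
  \qquad
  N(\xi):=\int_0^1M(r,\xi)\,dr .
\]
As $M$ is continuous, $N$ is lower semicontinuous by Fatou's lemma.

\subsection{A length--area estimate}

\begin{lem}\label{lem:N}
There is an absolute constant $C_0$ such that
\[
  d_I(x_0,g(\xi))\le N(\xi)\le C_0\,d_I(x_0,g(\xi))
  \qquad\text{for all }\xi\in\partial\D .
\]
\end{lem}

\begin{proof}
The first inequality holds because $\ell(g([0,\xi]))\le N(\xi)$. For the second,
let $\gamma$ be a curve from $0$ to $\xi$, lying in $\D$ except for its
endpoint, such that $g\circ\gamma$ is rectifiable. We must show that
$N(\xi)\le C_0\,\ell(g\circ\gamma)$.

Fix $0<r<1$ and let $\tau:=1-r$. Choose a subcurve $E$ of $\gamma$ that joins the
two boundary circles of the annulus $R_\tau:=\{\tau/4\le|z-\xi|\le\tau/2\}$
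within $R_\tau$. Pick $a\in g(E)$ and set $G:=(g-a)/\ell(g(E))$, so that
$|G|\le1$ on $E$. Let $L:=73^2$, and define $\rho:=|G'|/|G|$ where $1<|G|<e^L$,
and $\rho:=0$ elsewhere in $\D$. Since $G$ is injective,
\[
  \int_\D\rho^2\,dA\le\int_{\{1<|w|<e^L\}}\frac{dA(w)}{|w|^2}=2\pi L .
\]

For $\tau/2<s<3\tau/4$ consider the set
\[
  K_s:=S(r\xi,s)\cup\bigl(\D\cap S(\xi,\tau-s)\bigr)
  \subset\D\cap B(\xi,2\tau).
\]
It consists of a circle and a circular arc, which touch at $(r+s)\xi$. The arc
meets $E$, because $\tau/4<\tau-s<\tau/2$. By polar coordinates about $r\xi$ and
about $\xi$, and by the Cauchy--Schwarz inequality,
\[
  \int_{\tau/2}^{3\tau/4}\int_{K_s}\rho\,|dz|\,ds
  \le2\int_{\D\cap B(\xi,2\tau)}\rho\,dA
  \le2\sqrt{4\pi\tau^2}\,\sqrt{2\pi L}<18\,\tau\sqrt L .
\]
Hence $\int_{K_s}\rho\,|dz|\le72\sqrt L<L$ for some $s$. On the other hand, since
$\bigl|\nabla\log|G|\bigr|=|G'|/|G|$, the integral of $\rho$ is at least $L$
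along any arc from $\{|G|\le1\}$ to $\{|G|\ge e^L\}$. As $K_s$ is arcwise
connected and meets $E$, it follows that $|G|<e^L$ on $K_s$.

By the maximum principle, $|G|<e^L$ in $B(r\xi,\tau/2)$. Cauchy's estimate then
gives $|G'(z)|\le4e^L/\tau$ for $|z-r\xi|\le\tau/4$, and so
\[
  M(1-\tau,\xi)\le\frac{4e^L}{\tau}\,\ell(g(E))
  \le\frac{4e^L}{\tau}\int_\gamma\chi_{R_\tau}(z)\,|g'(z)|\,|dz| .
\]
Now integrate over $0<\tau<1$. A point $z$ lies in $R_\tau$ only when
$2|z-\xi|\le\tau\le4|z-\xi|$, and the integral of $d\tau/\tau$ over this range is
$\log2$. Thus $N(\xi)\le4e^L\log2\cdot\ell(g\circ\gamma)$.
\end{proof}

In particular, the integrand in Theorem~\ref{thm:single}(iii) is comparable to a
lower semicontinuous function. Its upper and lower integrals are therefore
finite simultaneously, and we need not discuss its measurability.

\section{Extending circle maps by averaging}\label{sec:circle}

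Call $\beta\colon\R\to\R$ a \emph{lift} if it is continuous, strictly increasing,
and satisfies $\beta(t+2\pi)=\beta(t)+2\pi$. We denote its Lebesgue--Stieltjes
measure by $d\beta$.

\begin{prop}\label{prop:circle}
For every lift $\beta$ there is a homeomorphism $\Phi\colon\cl\D\to\cl\D$ with
$\Phi(e^{it})=e^{i\beta(t)}$ that restricts to an orientation-preserving
$C^1$-diffeomorphism of $\D\setminus\{0\}$ and satisfies
\begin{equation}\label{eq:weighted}
  \int_\D|D\Phi|\,|g'|\,dA
  \le\int_\D|g'|\,dA+2\int_0^{2\pi}N(e^{it})\,d\beta(t).
\end{equation}
\end{prop}

\begin{proof}
For $0\le r\le1$ write $y:=(1-r)/4$ and define
\[
  \Phi(re^{i\theta}):=re^{iu(r,\theta)},
  \qquad
  u(r,\theta):=\int_0^1\beta(\theta+sy)\,ds .
\]
The function $u$ is continuous, each $u(r,\cdot)$ is a lift, and
$u(1,\cdot)=\beta$. So $\Phi$ is continuous and maps each circle $S(0,r)$
bijectively onto itself. It is therefore a homeomorphism of $\cl\D$, and it has
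the required boundary values.

For $r<1$ we have $u=y^{-1}\int_\theta^{\theta+y}\beta(t)\,dt$. Hence $u$ is
$C^1$, with
\[
  u_\theta=\frac{\beta(\theta+y)-\beta(\theta)}{y}>0,
  \qquad
  u_r=-\frac{\beta(\theta+y)-u}{4y}.
\]
Since $\beta(\theta)\le u\le\beta(\theta+y)$, we get $|u_r|\le u_\theta$. In
orthonormal polar frames,
\[
  D\Phi=\begin{pmatrix}1&0\\ ru_r&u_\theta\end{pmatrix}.
\]
Thus $\det D\Phi>0$ and $|D\Phi|\le1+2u_\theta$ in $\D\setminus\{0\}$.

Finally, $u_\theta=y^{-1}\int_\theta^{\theta+y}d\beta$. For fixed $r$, Tonelli's
theorem and periodicity give
\begin{align*}
  \int_0^{2\pi}|g'(re^{i\theta})|\,u_\theta\,d\theta
  &=\int_0^{2\pi}\Bigl(\frac1y\int_{t-y}^{t}|g'(re^{i\theta})|\,d\theta\Bigr)
    d\beta(t)\\
  &\le\int_0^{2\pi}M(r,e^{it})\,d\beta(t),
\end{align*}
because $|re^{i\theta}-re^{it}|\le y$ in the inner integral. Integrating against
$r\,dr\le dr$ yields \eqref{eq:weighted}.
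\end{proof}

\section{The case of one parametrization}\label{sec:single}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Clearly (ii) implies (i).

\medskip\noindent
\textbf{Proof of (i) $\Rightarrow$ (iii).}
Let $f$ be as in (i) and let $x_0\in\Omega$ be arbitrary. The function
$d_I(x_0,\cdot)$ is finite and continuous in $\Omega$, so it is bounded by some
$K<\infty$ on the compact set $f(S(0,1/2))$. For almost every
$\xi\in\partial\D$ the curve $r\mapsto f(r\xi)$, $1/2\le r\le1$, is absolutely
continuous, and it lies in $\Omega$ except for its endpoint $\varphi(\xi)$.
Therefore
\[
  d_I(x_0,\varphi(\xi))\le K+\int_{1/2}^1|Df(r\xi)|\,dr .
\]
The integral of the right side over $\partial\D$ is at most
$2\pi K+2\int_\D|Df|\,dA<\infty$.

\medskip\noindent
\textbf{Proof of (iii) $\Rightarrow$ (ii).}
Assume (iii) for some $x_0$, and take $g$ with $g(0)=x_0$. Replacing
$\varphi(\xi)$ by $\varphi(\bar\xi)$ if necessary, we may suppose that the circle
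homeomorphism $\varphi^{-1}\circ g$ preserves orientation. Then there is a lift
$\beta$ with
\begin{equation}\label{eq:lift}
  \varphi(e^{i\beta(t)})=g(e^{it}),\qquad t\in\R .
\end{equation}
Lemma~\ref{lem:N} and the substitution $\xi=e^{i\beta(t)}$ give
\begin{equation}\label{eq:subst}
  \int_0^{2\pi}N(e^{it})\,d\beta(t)
  \le C_0\int_{\partial\D}d_I(x_0,\varphi(\xi))\dH(\xi).
\end{equation}

Let $\Phi$ be given by Proposition~\ref{prop:circle} and put
$f:=g\circ\Phi^{-1}$. By \eqref{eq:lift}, $f$ is a homeomorphic extension of
$\varphi$, and it is a $C^1$-diffeomorphism of $\D\setminus\{0\}$ onto
$\Omega\setminus\{x_0\}$. Every invertible $2\times2$ matrix satisfies
$|T^{-1}|\,|\det T|=|T|$. Changing variables by $f$ and then by $g$, we obtain
\[
  \int_\D|Df|\,dA=\int_\Omega|Df^{-1}|\,dA=\int_\D|D\Phi|\,|g'|\,dA .
\]
By the Cauchy--Schwarz inequality, $\int_\D|g'|\,dA\le\sqrt{\pi|\Omega|}$. Hence
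\eqref{eq:weighted} and \eqref{eq:subst} yield
\begin{equation}\label{eq:final}
\begin{aligned}
  \int_\D|Df|\,dA&=\int_\Omega|Df^{-1}|\,dA\\
  &\le\sqrt{\pi|\Omega|}+2C_0\int_{\partial\D}d_I(x_0,\varphi(\xi))\dH(\xi)
  <\infty .
\end{aligned}
\end{equation}
Both $f$ and $f^{-1}$ are bounded and are $C^1$ off one point, hence locally
absolutely continuous on almost all lines. By \eqref{eq:final}, both belong to
$W^{1,1}$.
\end{proof}

\begin{rem}
If $\varphi$ preserves orientation, then $\det Df>0$ in $\D\setminus\{0\}$ and
$\int_\D\det Df\,dA=|\Omega|$. So the extension above also has finite distortion.
\end{rem}

\section{The case of arbitrary parametrizations}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor:uniform}]
Fix $x_0\in\Omega$, and let $g$ and $N$ be as in Section~\ref{sec:prelim}.

Suppose first that $\Delta:=\diam_I(\Omega)<\infty$. If $w\in\partial\Omega$ is a
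nearest boundary point to some $x\in\Omega$, then $[x,w)\subset\Omega$, and so
$d_I(x_0,w)\le d_I(x_0,x)+|x-w|\le2\Delta$. Such points $w$ are dense in
$\partial\Omega$. By Lemma~\ref{lem:N}, $N\le2C_0\Delta$ on a dense subset of
$\partial\D$, and hence everywhere by lower semicontinuity. Using the lemma
again, $d_I(x_0,\cdot)\le2C_0\Delta$ on all of $\partial\Omega$. Thus every
$\varphi$ satisfies condition (iii) of Theorem~\ref{thm:single}. Since
$|\Omega|\le\pi\Delta^2$, the corollary follows from \eqref{eq:final}.

Suppose next that $\diam_I(\Omega)=\infty$. Since
$d_I(x_0,g(r\xi))\le N(\xi)$ for $0\le r<1$, the function $N$ is unbounded. So
the open sets $U_n:=\{N>2^n\}\subset\partial\D$ are nonempty, and
\[
  v:=1+\sum_{n=1}^\infty\frac{2^{-n}}{\mathcal H^1(U_n)}\,\chi_{U_n}
\]
is a positive integrable function with $\int_{\partial\D}Nv\dH=\infty$. For a
suitable $c>0$, the function $\beta(t):=c\int_0^tv(e^{is})\,ds$ is a lift, and
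\eqref{eq:lift} defines a homeomorphism
$\varphi\colon\partial\D\to\partial\Omega$. The left side of \eqref{eq:subst} is
then infinite, so condition (iii) fails. By Theorem~\ref{thm:single}, this
$\varphi$ has no homeomorphic $W^{1,1}$-extension.
\end{proof}

\end{document}
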